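# A short elementary proof of the Caffarelli–Kohn–Nirenberg criterion for MHD with Morrey forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chamorro and He proved that a suitable weak solution of the MHD equations, with forces in a parabolic Morrey space, is Hölder continuous near every point where the scaled Dirichlet integral is small. We prove this from one pointwise formula for the pressure, one decay inequality and one estimate of a heat potential. The proof uses no Calderón–Zygmund theory, no compactness and no integrability bootstrap. It gives an absolute smallness constant and the optimal Hölder exponent.

## 1. Introduction

### 1.1 The theorem

For $z=(t,x)\in\mathbb R\times\mathbb R^3$ put $\|z\|=\max(|t|^{1/2},|x|)$. Hölder continuity refers to the metric $\|z-z'\|$, whose balls are the cylinders
$$Q_r(z)=(t-r^2,t+r^2)\times B_r(x).$$
We write $L^pL^s$ for $L^p_tL^s_x$ and sum over repeated indices.

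On an open set $\Omega\subset\mathbb R\times\mathbb R^3$, consider a distributional solution of the MHD equations in Elsässer form:
$$
\begin{aligned}
&\partial_tu-\Delta u=f-(b\cdot\nabla)u-\nabla P,\\
&\partial_tb-\Delta b=g-(u\cdot\nabla)b-\nabla P,\\
&\operatorname{div}u=\operatorname{div}b=\operatorname{div}f=\operatorname{div}g=0 .
\end{aligned}\tag{1}
$$
Write $w=(u,b)$ and $h=(f,g)$. Fix $1<q\le 3/2$ and $\tau>5/2$, and assume the following.

* **(H1)** Locally in $\Omega$, we have $w\in L^\infty L^2$, $\nabla w\in L^2L^2$ and $P\in L^qL^1$.
* **(H2)** There is $M$ such that $\|h\|_{L^{10/7}(Q_r(z))}\le Mr^{7/2-5/\tau}$ whenever $Q_r(z)\subset\Omega$.
* **(H3)** The solution is *suitable*. That is, with $J=(|u|^2+2P)\,b+(|b|^2+2P)\,u$,
$$(\partial_t-\Delta)|w|^2+2|\nabla w|^2+\operatorname{div}J\le 2h\cdot w\quad\text{in }\mathcal D'(\Omega).$$

The products in (H3) are locally integrable; see the end of Section 2.

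**Theorem.** *There is an absolute constant $\epsilon^*>0$ with the following property. Assume (1) and (H1)–(H3), and let $z_0\in\Omega$ satisfy*
$$\limsup_{r\to0}\frac1r\iint_{Q_r(z_0)}|\nabla w|^2<\epsilon^*.\tag{2}$$
*Then, in a neighbourhood of $z_0$, $w$ agrees almost everywhere with a Hölder continuous function of exponent*
$$\gamma=\min\Big\{2-\frac5\tau,\ 2-\frac2q\Big\}\in\Big(0,\frac23\Big].$$
*This exponent cannot be improved.*

This contains Theorem 1 of Chamorro and He [3]. There $\Omega$ is bounded and $P\in L^{q_0}(\Omega)$ with $1<q_0\le3/2$. The forces satisfy $1_\Omega f\in\mathcal M^{10/7,\tau_a}_{t,x}$ and $1_\Omega g\in\mathcal M^{10/7,\tau_b}_{t,x}$, where $\tau_a,\tau_b>5/(2-\alpha)$ and $0<\alpha<1/3$. The constant $\epsilon^*$ may depend on $\tau_a$ and $\tau_b$. The conclusion is Hölder continuity "for some small $\alpha$" in $(0,1/3)$. It follows from our theorem with $q=q_0$ and $\tau=\min(\tau_a,\tau_b)$.

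We also obtain the same $\alpha$ as in the hypothesis on the forces whenever $\alpha\le2-2/q_0$. This always holds if $q_0\ge6/5$, and so in the case $q_0=3/2$ adopted in [3, Remark 2.1]. If $\alpha>2-2/q_0$, that stronger conclusion is false (Section 5).

### 1.2 Previous proofs

For the Navier–Stokes equations, which are the case $u=b$, $f=g$, criterion (2) is due to Caffarelli, Kohn and Nirenberg [2], after work of Scheffer [11]. He and Xin [6] extended the theory to MHD. The later proofs fall into three groups.

*Morrey decay followed by a bootstrap.* Kukavica [7] gave a short proof for Navier–Stokes that allows rough forces; see also [9, Chapter 13]. One first shows that the solution lies in a subcritical Morrey space, and then raises its integrability by potential estimates. This is the route of [3], and the only one we know to have been carried out for the full statement above. In [3] the first stage gives $w\in\mathcal M^{3,\tau_0}_{t,x}$ with $5<\tau_0<15/2$. The second stage iterates an eleven-term Duhamel formula. It uses the Adams–Hedberg inequality, Calderón's commutator theorem and Riesz transforms on Morrey spaces, and it is followed by a further six-term decomposition of the pressure.

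*Compactness.* This is the route of Lin [10], Ladyzhenskaya and Seregin [8] and L. Wang [14]. Ding, Huo and Zhang [4] recently used it for forced MHD, under the stronger hypotheses $P\in L^{3/2}$ and $f,g\in L^m$ with $m>5/2$. Their proof uses the Aubin–Lions lemma, Calderón–Zygmund estimates and a linearized system to obtain a one-scale criterion. A separate argument then reduces (2) to that criterion.

*Other methods.* For Navier–Stokes, Vasseur [13] used De Giorgi iteration and allowed $P\in L^qL^1$ with $q>1$. Albritton, Barker and Prange [1] gave a concise proof of a different, one-scale $L^4$ criterion without force. It rests on the theory of very weak Stokes solutions and a Serrin-type bootstrap.

### 1.3 What is new

Suppose the scaled energy norm $E(r)$, defined in Section 3, is $O(r^\kappa)$. Then $\iint_{Q_r}|w||\nabla w|=O(r^{2+2\kappa})$. A source of mass $O(r^{3+\gamma})$ on all cylinders has a Hölder continuous heat potential. So no bootstrap is needed once $\kappa>1/2$. The iteration in [3] gives only $\kappa=1-5/\tau_0<1/3$, because of the way it measures the pressure. We make two changes.

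1. We measure the pressure by $\|\nabla P\|_{L^1L^{6/5}}$ and use $|\Delta P|\le|\nabla w|^2$. The pressure then contracts at the same rate as the energy, and the iteration gives $\kappa=5/6$ directly. Young's convolution inequality replaces Calderón–Zygmund theory. The exponents $q$ and $\tau$ do not enter the constants.
2. The same pointwise pressure formula, split at the small scale, bounds the mass of $\nabla P$ on cylinders. We can therefore treat (1) as a plain heat equation with an integrable source.

Several ingredients are borrowed. The backward heat kernel as a test function, and the subtraction of means in the flux, come from [11, 2]. Iterating a weighted sum of energy and pressure, first at $z_0$ and then at nearby points, follows [7, 9, 3]. Pressure norms that are only $L^1$ in time appear in [15, 5]. The truncated Newton kernel and Lemma 4 are classical. All the steps are proved below.

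### 1.4 Tools

Besides the inequalities of Hölder and Young, we use only two standard facts. The first is the pair of Sobolev inequalities
$$\|v\|_{L^{10/3}(Q_1)}\le C\big(\|v\|_{L^\infty L^2(Q_1)}+\|\nabla v\|_{L^2(Q_1)}\big),\qquad \|v-\bar v\|_{L^2(B_1)}\le C\|\nabla v\|_{L^{6/5}(B_1)},\tag{3}$$
where $\bar v$ is the mean of $v$ over $B_1$. The second is that the heat kernel $G$, extended by zero to $t\le0$, is smooth away from the origin and satisfies
$$G(z)\le C\|z\|^{-3},\qquad|\nabla G(z)|\le C\|z\|^{-4},\qquad|\partial_tG(z)|\le C\|z\|^{-5}.\tag{4}$$

The letters $C$ and $c$ denote positive absolute constants. The constant implied by $\lesssim$ may depend on the solution, the exponents and the fixed neighbourhood of $z_0$, but not on the variable points and radii.

## 2. The pressure

**Lemma 1.** *Let $I\times B_{2R}(x_1)\Subset\Omega$ and $0<r\le R$. For almost every $(t,x)\in I\times B_R(x_1)$, with all integrands taken at $(t,y)$,*
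$$|\nabla P(t,x)|\le C\int_{B_r(x)}\frac{|\nabla w|^2\,dy}{|x-y|^2}+C\int_{B_R(x)\setminus B_{r/2}(x)}\frac{|w|^2\,dy}{|x-y|^4}+\frac C{R^4}\int_{B_R(x)}|P|\,dy\tag{5}$$
*and*
$$|\nabla P(t,x)|\le C\int_{B_R(x)}\frac{|\nabla w|^2\,dy}{|x-y|^2}+\frac C{R^3}\int_{B_R(x)}|\nabla P|\,dy.\tag{6}$$

*Proof.* Taking the divergence in (1) gives
$$-\Delta P=\partial_i\partial_j(u_ib_j)=\partial_ju_i\,\partial_ib_j .$$
The second equality holds for smooth divergence-free fields, and extends to $L^2H^1$ by mollification. In particular $|\Delta P|\le|\nabla w|^2$.

Fix $\eta\in C_c^\infty(B_1)$ with $\eta=1$ on $B_{1/2}$, and set
$$K_r(x)=-\frac{\eta(x/r)}{4\pi|x|}.$$
For $k\le3$ we have $|\nabla^kK_r(x)|\le C|x|^{-1-k}$, uniformly in $r$. The difference $K_R-K_r$ is smooth and supported in $B_R\setminus B_{r/2}$. Also $\Delta K_R=\delta_0-\psi_R$, where $\psi_R=R^{-3}\psi(\cdot/R)$ for a fixed $\psi\in C_c^\infty(B_1)$.

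Convolving in $x$, we get $P=K_R*\Delta P+\psi_R*P$ in $\mathcal D'(I\times B_R(x_1))$. Split $K_R=K_r+(K_R-K_r)$ and differentiate:
$$\nabla P=(\nabla K_r)*\Delta P-\big(\nabla\partial_i\partial_j(K_R-K_r)\big)*(u_ib_j)+(\nabla\psi_R)*P .$$
All three kernels are integrable. Hence $\nabla P$ is a locally integrable function and (5) holds. For (6), take $r=R$. The middle term then vanishes, and the last term equals $\psi_R*\nabla P$. ∎

Since $|x|^{-2}\in L^{6/5}_{\rm loc}(\mathbb R^3)$, estimate (5) and Young's inequality give $\nabla P\in L^1L^{6/5}$ locally. By (3), $P\in L^1L^2$ and $w\in L^{10/3}$ locally. Thus $J$ and $h\cdot w$ are locally integrable.

## 3. Decay of the energy

For $Q=Q_r(z)\Subset\Omega$ define the finite quantities
$$
\begin{aligned}
D(z,r)&=r^{-1/2}\|\nabla w\|_{L^2(Q)},& E(z,r)&=r^{-1/2}\|w\|_{L^\infty L^2(Q)}+D(z,r),\\
\Pi(z,r)&=r^{-3/2}\|\nabla P\|_{L^1L^{6/5}(Q)},\quad& F(z,r)&=r^{-1/2}\|h\|_{L^{10/7}(Q)}.
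\end{aligned}
$$
They are dimensionless for the scaling $(w,P,h)\mapsto(\lambda w,\lambda^2P,\lambda^3h)(\lambda^2t,\lambda x)$, which preserves (1) and (H3).

**Lemma 2.** *There is an absolute constant $C_0$ such that, for $0<\theta\le1/2$ and $Q_r(z)\Subset\Omega$, the quantity $X=E+\theta^{-4}\Pi$ satisfies*
$$X(z,\theta r)\le C_0\big(\theta+\theta^{-6}D(z,r)\big)X(z,r)+C_0\theta^{-3}F(z,r).$$

*Proof.* By translation and scaling, take $z=0$ and $r=1$. We omit $z$, and write $D,E,\Pi,F$ for the values at radius $1$.

*Pressure.* Take the $L^{6/5}(B_\theta)$ norm of (6) with $R=1/2$. By the inequalities of Young and Hölder, for almost every $t$,
$$\|\nabla P(t)\|_{L^{6/5}(B_\theta)}\le C\|\nabla w(t)\|_{L^2(B_1)}^2+C\theta^{5/2}\|\nabla P(t)\|_{L^{6/5}(B_1)}.$$
Integrating in time gives
$$\Pi(\theta)\le C\theta^{-3/2}D^2+C\theta\,\Pi.\tag{7}$$

*Energy.* Fix a nonnegative $\chi\in C_c^\infty(Q_1)$ with $\chi=1$ on $Q_{1/2}$. For $t\le\theta^2$ put
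$$\phi(t,x)=\theta^2\chi(t,x)\,G(2\theta^2-t,x).$$
For these times $\|(2\theta^2-t,x)\|\ge\max(\theta,\|(t,x)\|)$, and $(\partial_t+\Delta)\phi$ vanishes in $Q_{1/2}$. So (4) and the formula for $G$ give
$$\phi\le C\theta^{-1},\qquad|\nabla\phi|\le C\theta^{-2},\qquad|(\partial_t+\Delta)\phi|\le C\theta^2,\qquad\phi\ge c\,\theta^{-1}\ \text{ on }Q_\theta .$$
Test (H3) with $\phi$ times smooth approximations of $1_{\{t<s\}}$. For almost every $s<\theta^2$ we obtain
$$\int(|w|^2\phi)(s,x)\,dx+2\iint_{t<s}|\nabla w|^2\phi\le\iint_{t<s}\Big(|w|^2(\partial_t+\Delta)\phi+J\cdot\nabla\phi+2h\cdot w\,\phi\Big).\tag{8}$$

The first term on the right is at most $C\theta^2E^2$. The last is at most $C\theta^{-1}F\|w\|_{L^{10/3}(Q_1)}\le C\theta^{-1}FE$.

For the flux term, note that $\int b\cdot\nabla\phi\,dx=\int u\cdot\nabla\phi\,dx=0$ at almost every time. We may therefore subtract from $|u|^2+2P$ and $|b|^2+2P$ their means over $B_1$. By the second inequality in (3), with all norms over $B_1$,
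$$\Big|\int J\cdot\nabla\phi\,dx\Big|\le C\theta^{-2}\|w\|_{L^2}\big(\|w\|_{L^3}\|\nabla w\|_{L^2}+\|\nabla P\|_{L^{6/5}}\big).$$
Since $\|w\|_{L^2L^3(Q_1)}\le C\|w\|_{L^{10/3}(Q_1)}\le CE$, the time integral of this is at most $C\theta^{-2}E(ED+\Pi)$.

Taking the essential supremum over $s$ in (8) gives
$$E(\theta)^2\le C\theta^2E^2+C\theta^{-2}E\,(DE+\Pi+F)\le C\big(\theta E+\theta^{-3}(DE+\Pi+F)\big)^2 .$$
Take square roots and add $\theta^{-4}$ times (7):
$$X(\theta)\le C\theta\,(E+\theta^{-4}\Pi)+C\theta^{-3}DE+C\theta^{-11/2}D^2+C\theta^{-3}F .$$
The lemma follows because $D\le E\le X$. ∎

Now fix $\theta\in(0,1/2]$ with $4C_0\theta^{1/6}\le1$, and set
$$\epsilon=\theta^7,\qquad\epsilon^*=\epsilon^2 .$$
These are absolute constants. By (H2), $F(z,r)\le Mr^{3-5/\tau}\le Mr$ for $r\le1$. With $M_1=C_0\theta^{-3}M$, Lemma 2 therefore gives, for $r\le1$,
$$D(z,r)\le\epsilon\quad\Longrightarrow\quad X(z,\theta r)\le\tfrac12\theta^{5/6}X(z,r)+M_1r.\tag{9}$$

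**Lemma 3.** *If (2) holds, there is $\rho\in(0,1)$ with $Q_{2\rho}(z_0)\Subset\Omega$ such that*
$$\|w\|_{L^\infty L^2(Q_r(z))}^2+\|\nabla w\|_{L^2(Q_r(z))}^2\lesssim r^{8/3}\qquad\text{for all }z\in Q_\rho(z_0),\ 0<r\le\rho.\tag{10}$$

*Proof.* By (2), there is $r_0\le1$ such that $Q_{r_0}(z_0)\Subset\Omega$ and $D(z_0,r)\le\epsilon$ for all $r\le r_0$. By (9), the numbers $X_k=X(z_0,\theta^kr_0)$ satisfy $X_{k+1}\le\frac12X_k+M_1\theta^k$. Hence $X_k\to0$, and we can choose $\rho\le r_0/2$ with
$$X(z_0,2\rho)\le\epsilon/3,\qquad M_1\rho\le\tfrac12\theta^{5/6}\epsilon .$$

Let $z\in Q_\rho(z_0)$. We claim that
$$X(z,\theta^k\rho)\le\epsilon\,\theta^{5k/6}\qquad\text{for all }k\ge0.$$
For $k=0$, the inclusion $Q_\rho(z)\subset Q_{2\rho}(z_0)$ gives $X(z,\rho)\le2^{3/2}X(z_0,2\rho)\le\epsilon$. If the claim holds for $k$, then $D(z,\theta^k\rho)\le X(z,\theta^k\rho)\le\epsilon$. So (9) applies and gives
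$$X(z,\theta^{k+1}\rho)\le\tfrac12\theta^{5/6}\epsilon\,\big(\theta^{5k/6}+\theta^k\big)\le\epsilon\,\theta^{5(k+1)/6}.$$

The left side of (10) is at most $rX(z,r)^2$. This proves (10) for $r=\theta^k\rho$. The other radii follow because the left side is nondecreasing in $r$. ∎

## 4. Hölder continuity

The next lemma is classical; compare [9, Proposition 13.4].

**Lemma 4.** *Let $0<\gamma<1$. Suppose $H\in L^1(\mathbb R\times\mathbb R^3)$ satisfies $\iint_{Q_r(z)}|H|\lesssim r^{3+\gamma}$ for all $z$ and all $r>0$. Then the space-time convolution $G*H$ is Hölder continuous with exponent $\gamma$.*

*Proof.* Summing over dyadic shells about $z$ gives, for every $d>0$,
$$
\begin{aligned}
\int_{\|z-\xi\|<d}\frac{|H(\xi)|\,d\xi}{\|z-\xi\|^3}&\lesssim\sum_{j\ge0}(2^{-j}d)^\gamma\lesssim d^\gamma,\\
\int_{\|z-\xi\|\ge d}\frac{|H(\xi)|\,d\xi}{\|z-\xi\|^4}&\lesssim\sum_{j\ge0}(2^jd)^{\gamma-1}\lesssim d^{\gamma-1}.
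\end{aligned}
$$
By (4), the first bound and $H\in L^1$, the integral defining $G*H$ converges everywhere.

Let $d=\|z-z'\|>0$ and consider $\int|G(z-\xi)-G(z'-\xi)|\,|H(\xi)|\,d\xi$. On $Q_{2d}(z)\subset Q_{3d}(z')$, estimate the two kernels separately. By the first bound, this region contributes $\lesssim d^\gamma$. Outside $Q_{2d}(z)$, the mean value theorem and (4) give
$$|G(z-\xi)-G(z'-\xi)|\le\frac{Cd}{\|z-\xi\|^4}+\frac{Cd^2}{\|z-\xi\|^5}\le\frac{Cd}{\|z-\xi\|^4}.$$
By the second bound, this region also contributes $\lesssim d^\gamma$. ∎

**Proof of the Theorem.** Take $\rho$ from Lemma 3 and put $R=\rho/4$. We claim that
$$\iint_{Q_r(z)}\Big(|w|+|\nabla w|+|w||\nabla w|+|h|+|\nabla P|\Big)\lesssim r^{3+\gamma}\qquad\text{for }z\in Q_\rho(z_0),\ 0<r\le R.\tag{11}$$
Since $r\le1$ and $3+\gamma=\min\{11/3,\ 5-5/\tau,\ 5-2/q\}$, it suffices to bound each term by a power of $r$ at least as large as one of these three.

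By (10), $\|w\|_{L^2(Q_r(z))}\lesssim r^{7/3}$ and $\|\nabla w\|_{L^2(Q_r(z))}\lesssim r^{4/3}$. Hölder's inequality and (H2) then give
$$\iint_{Q_r(z)}(|w|+|\nabla w|)\lesssim r^{23/6},\qquad\iint_{Q_r(z)}|w||\nabla w|\lesssim r^{11/3},\qquad\iint_{Q_r(z)}|h|\lesssim r^{5-5/\tau}.$$

For $\nabla P$, integrate the three terms of (5) over $(t,x)\in Q_r(z)$.

* By Fubini's theorem and (10), the first term contributes at most $Cr\iint_{Q_{2r}(z)}|\nabla w|^2\lesssim r^{11/3}$.
* For the second term, use the shells $s/2\le|x-y|<s$, where $s=2^jr\le2R$ and $j\ge0$. Since $\{t\}\times B_s(x)\subset Q_{2s}(z)$ and $2s\le\rho$, estimate (10) bounds this term almost everywhere by a constant times $\sum_ss^{-4}s^{8/3}\lesssim r^{-4/3}$. It contributes $\lesssim r^{5-4/3}=r^{11/3}$.
* By Hölder's inequality in time, the third term contributes $\lesssim r^3\,r^{2-2/q}\,\|P\|_{L^qL^1(Q_{2\rho}(z_0))}\lesssim r^{5-2/q}$.

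This proves (11).

Choose $\zeta\in C_c^\infty(Q_\rho(z_0))$ with $\zeta=1$ on $Q_{\rho/2}(z_0)$, and set
$$H=(\partial_t-\Delta)(\zeta w)=\zeta\,(\partial_t-\Delta)w+(\partial_t\zeta-\Delta\zeta)\,w-2\nabla\zeta\cdot\nabla w .$$
By (1), $|H|$ is at most a constant times the integrand in (11). It vanishes outside $Q_\rho(z_0)$, so $H\in L^1$.

A cylinder of radius $r\le R/2$ that meets $Q_\rho(z_0)$ lies in $Q_{2r}(z)$ for some $z\in Q_\rho(z_0)$. Thus (11) gives the hypothesis of Lemma 4 for $r\le R/2$. For larger $r$ it holds because $H\in L^1$.

Since $\zeta w$ has compact support and $G$ is a fundamental solution of the heat equation, $\zeta w=G*H$ almost everywhere. By Lemma 4, $w$ agrees almost everywhere on $Q_{\rho/2}(z_0)$ with a Hölder continuous function of exponent $\gamma$. ∎

## 5. The exponent is optimal

Let $\Omega$ be a bounded neighbourhood of $z_0=(t_0,0)$.

**The pressure.** We use a special case of Serrin's example [12]. For $1-1/q<\sigma<1$ and $a(t)=|t-t_0|^\sigma$, take
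$$u=b=a(t)e_1,\qquad P=-a'(t)x_1,\qquad f=g=0 .$$
This solves (1), with $P\in L^q(\Omega)$ and $\nabla w=0$. Equality holds in (H3), because $\partial_t|w|^2=4aa'=-\operatorname{div}J$. Near $z_0$, the function $w$ has no parabolic Hölder exponent larger than $2\sigma$. Letting $\sigma\downarrow1-1/q$ rules out every exponent larger than $2-2/q$.

**The force.** Suppose $\gamma=2-5/\tau$, and take
$$u=|x|^{\gamma-1}(-x_2,x_1,0),\qquad f=-\Delta u,\qquad b=g=0,\qquad P=0 .$$
This solves (1) and satisfies (H1). We have $|f|\le C|x|^{\gamma-2}$ and $\frac{10}7(2-\gamma)<3$. Hence $\|f\|_{L^{10/7}(Q_r(z))}\lesssim r^{3/2+\gamma}$ for all $z$ and $r$, which is (H2). Equality holds in (H3), because $J=0$ and $|u|^2\in W^{2,1}_{\rm loc}$. The quantity in (2) is a constant times $r^{2+2\gamma}$, which tends to zero. Finally, $u$ is homogeneous of degree $\gamma$, so it has no Hölder exponent larger than $\gamma$ near $z_0$.
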